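\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\field}{{\bf k}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\revlex}{\mathrm{rl}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\Gin}{\operatorname{Gin}}
\newcommand{\Init}{\operatorname{in}}
\newcommand{\pre}{\trianglelefteq}
\newcommand{\ga}{\mathfrak{a}}

\title{Symmetric shifting with respect to an arbitrary term order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every term order $\succ$ and every infinite field, the shifted
complexes fixed by symmetric shifting with respect to $\succ$ are
determined. The criterion is combinatorial: a strongly stable ideal
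attached to the complex must be closed under a partial order that compares
two monomials prefix by prefix. For a complex that is not fixed, the
largest monomial that shifting changes is identified. In characteristic
zero it follows that iterated shifting converges for every term order, and
that each step settles at least one more generator of the limit. The two
classical orders are shown to be the extreme cases: only reverse
lexicographic shifting fixes all shifted complexes, and only lexicographic
shifting fixes nothing but universal squarefree lexsegment complexes. A
conjecture of Babson, Novik, and Thomas is proved as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a problem of Kalai \cite[Problem 5]{K00} on
the role of the term order in algebraic shifting.

Let $\field$ be an infinite field, $S=\field[x_i:i\in\N]$, and
$S_{[n]}=\field[x_1,\ldots,x_n]$. As in \cite{BNT}, a {\em term order}
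$\succ$ is a multiplicative total order on the monomials of $S$ in which
$x_1\succ x_2\succ\cdots$ and monomials of lower degree are larger. We
write a monomial of degree $d$ as $u=x_{u_1}\cdots x_{u_d}$ with
$u_1\leq\cdots\leq u_d$, and set
$$\Phi(u)=x_{u_1}x_{u_2+1}\cdots x_{u_d+d-1}.$$
For a monomial ideal $J$ with set of minimal generators $G(J)$, let
$\Phi(J)=\langle\Phi(u):u\in G(J)\rangle$. The {\em symmetric shifting} of
an ideal $I$ with respect to $\succ$ is
$$\Delta_\succ(I)=\Phi(\Gin_\succ(I)),$$
where $\Gin_\succ$ is the generic initial ideal. It acts on simplicial
complexes through their Stanley-Reisner ideals, regarded as ideals of $S$.
The ideals of shifted complexes are the squarefree strongly stable ideals,
that is, the ideals $\Phi(J)$ with $J$ strongly stable.

Kalai asked whether $\Delta_\succ$ fixes all shifted complexes. For the
reverse lexicographic (revlex) order it does. This was stated in \cite{K91}
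and proved by Aramova, Herzog, and Hibi \cite{AHH} in characteristic zero,
and by Murai \cite[Thm.~1.6]{Mu} over any infinite field. Babson, Novik,
and Thomas \cite[Thm.~1.2]{BNT} found that the lexicographic order behaves
very differently. In characteristic zero, $\Delta_\lex$ fixes only the
{\em universal squarefree lexsegment ideals} (USLIs), which are the
squarefree lexsegment ideals of $S$ that are finitely generated in each
degree, and its iterates converge to a USLI. For other orders they gave two
sufficient conditions for being fixed, asked whether any order besides
revlex fixes all shifted complexes, and conjectured that certain explicit
ideals are not fixed \cite[Section 6]{BNT}.

We determine the fixed complexes of every term order. The {\em prefixes} of
$u$ are the monomials $u^{(k)}=x_{u_1}\cdots x_{u_k}$, $0\leq k\leq\deg u$.
For monomials $u$ and $v$ of the same degree $d$, define
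$$u\pre v\quad\Longleftrightarrow\quad
u^{(k)}\preceq v^{(k)}\ \mbox{ for all } 1\leq k\leq d.$$
The {\em closure} $\overline{J}$ of a strongly stable ideal $J$ is the span
of all monomials $v$ such that $u\pre v$ for some monomial $u\in J$. We
call $J$ {\em closed} if $J=\overline{J}$.

\begin{theorem}\label{fixed}
Let $\succ$ be a term order, let $J\subset S$ be a strongly stable ideal
that is finitely generated in each degree, and let $I=\Phi(J)$.
\begin{enumerate}
\item $\Delta_\succ(I)=I$ if and only if $J$ is closed.
\item $\Gin_\succ(I)\subseteq\overline{J}$. If $J$ is not closed, then
$\overline{J}\setminus J$ has a $\succ$-largest monomial $v$. This monomial
is a minimal generator of $\Gin_\succ(I)$, and $\Gin_\succ(I)$ and $J$
contain the same monomials larger than $v$.
\end{enumerate}
\end{theorem}

For a finite complex the criterion amounts to finitely many comparisons of
monomials (Lemma \ref{closure}). For revlex it holds automatically, and for
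lex it says that $I$ is a USLI (Example \ref{orders}). There is no
restriction on the characteristic, and we do not assume, as is done in
\cite[Section 6]{BNT}, that $\Phi$ preserves $\succ$.

Part (2) controls the iteration. The {\em $B$-sequence} of an ideal $I$ is
the sequence of coefficients of
$\lim_{n\to\infty}(1-t)^n\mathrm{Hilb}(I\cap S_{[n]},t)$; see
\cite[Section 5]{BNT}. A sequence of monomial ideals {\em converges} if,
for each $d$, its minimal generators of degree at most $d$ are eventually
constant.

\begin{theorem}\label{limit}
In the setting of Theorem \ref{fixed}, assume that $\field$ has
characteristic zero, and write $\Delta_\succ^i(I)=\Phi(J_i)$ with $J_i$
strongly stable.
\begin{enumerate}
\item Either the ideals $J_i$ are all distinct, or they are distinct up to
the first closed one and constant from there on.
\item The $J_i$ converge to a closed ideal $J_\infty$, and
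$\Phi(J_\infty)$ has the same $B$-sequence as $I$.
\item List $G(J_\infty)$ as $m_1\succ m_2\succ\cdots$. If
$J_i\neq J_\infty$, then $J_{i+1}$ contains the first $m_j$ that is missing
from $J_i$, together with all earlier ones. In particular, $m_j\in J_i$
whenever $j\leq i$.
\end{enumerate}
\end{theorem}

An arbitrary complex becomes shifted after one step, so the theorem applies
to its iterates as well. Part (3) adds a rate to the convergence theorem of
\cite{BNT} even for lex, and one generator per step is best possible
(Example \ref{slow}). Finally, the two classical orders are singled out by
their fixed complexes.

\begin{theorem}\label{extreme}\quad
\begin{enumerate}
\item Revlex is the only term order whose shifting fixes every finite
shifted complex. Every other order moves some skeleton of a simplex.
\item Lex is the only term order for which the ideal of every fixed finite
shifted complex is a USLI. In characteristic zero it is also the only one
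for which the limit of the iterated shifting of a finite complex depends
only on its $B$-sequence.
\end{enumerate}
\end{theorem}

Part (1) answers the question from \cite{BNT} mentioned above, and their
conjecture is Corollary \ref{conj}.

Several related facts are known for other ideals. Bigatti, Conca, and
Robbiano \cite[Thm.~4.3, Ex.~1.14]{BCR} showed that a strongly stable ideal
is the revlex Gin of its distractions, and that this can fail for another
order. Loh \cite{Loh} proved that revlex is the only order for which Gin
always preserves regularity; his examples are not monomial. Initial
segments of a term order were used to compute Gins by Conca and Sidman
\cite{CS}, in \cite[Prop.~6.1]{BNT}, and in \cite[Lemma 3.6]{Loh}. The
``if'' part of Theorem \ref{fixed}(1) builds on that idea. Most of our work
goes into the converse and into part (2).

The paper is organized as follows. Section \ref{comb_section} treats the
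order $\pre$. In Section \ref{gin_section} we describe $\Phi(J)$ in generic
coordinates and show that closed ideals are fixed. Section
\ref{spec_section} contains the main step, a nonvanishing statement proved
by two specializations of the generic matrix. Theorems \ref{fixed} and
\ref{limit} are deduced in Section \ref{limit_section}. In Section
\ref{remarks_section} we prove Theorem \ref{extreme} and discuss what
remains open.

\section{Combinatorics of prefixes and closed ideals}\label{comb_section}

In this section we fix notation and collect the elementary properties of
$\pre$.

Let $[n]=\{1,\ldots,n\}$, and let $M_{n,d}$ be the set of monomials of
degree $d$ in $x_1,\ldots,x_n$. For a monomial $u$ of degree $d$ put
$$F(u)=\{u_k+k-1:1\leq k\leq d\}\qquad\mbox{and}\qquad
u\wedge n=\prod_{k=1}^d x_{\min(u_k,n)}.$$
Thus $F$ is a bijection from $M_{n,d}$ to the $d$-subsets of $[n+d-1]$. In
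the {\em Borel order}, $v\geq_\Bor u$ means that $\deg v=\deg u$ and
$v_k\leq u_k$ for all $k$. A monomial ideal is {\em strongly stable} if its
monomials form an upper set in this order. A subset of $M_{n,d}$ is called
{\em Borel} if it is an upper set of $M_{n,d}$ in the Borel order, and
{\em closed} if it is an upper set of $M_{n,d}$ for $\pre$.

The following three facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] If $v\geq_\Bor u$, then $u\pre v$. If $u\pre v$, then
$v\succeq u$ and $v\geq_\lex u$.
\item[(F2)] The prefix $z^{(k)}$ is the Borel-largest divisor of $z$ of
degree $k$. Hence every monomial of a strongly stable ideal $J$ has a
prefix in $G(J)$.
\item[(F3)] If $F(y)\subseteq F(z)$, then $z^{(\deg y)}\geq_\Bor y$. Hence
$z$ lies in every strongly stable ideal that contains $y$.
\end{enumerate}
By (F2) and (F3), if $J$ is strongly stable, then the squarefree monomials
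of $\Phi(J)$ are the $\Phi(z)$ with $z\in J$, and
$G(\Phi(J))=\Phi(G(J))$.

\begin{example}\label{orders}\quad
\begin{enumerate}
\item For revlex, $v^{(k)}\geq_\revlex u^{(k)}$ forces $v_k\leq u_k$. So
$\pre$ is the Borel order, and every strongly stable ideal is closed.
\item For lex, $\pre$ is the lex order in each degree. Since $\Phi$
preserves this order, an ideal $J$ as in Theorem \ref{fixed} is closed if
and only if $\Phi(J)$ is a USLI.
\item Among monomials of one degree, let those with a smaller sum of
indices be larger, and break ties by lex. Then $u\pre v$ if and only if
$v_1+\cdots+v_k\leq u_1+\cdots+u_k$ for all $k$, so $\pre$ is a dominance
order.
\end{enumerate}
\end{example}

\begin{lemma}\label{closure}
Let $J\subset S$ be strongly stable and finitely generated in each degree.
\begin{enumerate}
\item $\overline{J}$ is a closed strongly stable ideal.
\item If $J\neq\overline{J}$, then $\overline{J}\setminus J$ has a
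$\succ$-largest monomial.
\item If $G(J)\subset S_{[n-1]}$, then $J$ is closed if and only if it
contains every monomial $v\in S_{[n]}$ such that $u\pre v$ for some
$u\in G(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\pre v$, then $ux_N\pre vx_N\pre vx_i$ for every $i$ and all large
$N$. Together with (F1) this gives (1).

If the generators of $J$ of degree at most $d$ lie in $S_{[n-1]}$, and
$v\notin J$ has degree $d$, then $v\wedge n\notin J$ and $v\pre v\wedge n$.
Taking for $d$ the least degree in which $J$ and $\overline{J}$ differ, we
see that the maximum in (2) may be taken over a subset of the finite set
$M_{n,d}$. The same observation gives (3), because $u\pre v$ implies
$u^{(k)}\pre v^{(k)}$ and every $u\in J$ has a prefix in $G(J)$.
\end{proof}

\section{Generic initial ideals and products of linear forms}
\label{gin_section}

In this section we reduce the computation of $\Gin_\succ(\Phi(J))$ to
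linear algebra.

Let $R=\field[g_{ji}:j,i\in\N]$ be a polynomial ring, let $K$ be its field
of fractions, and let $P_n=K[x_1,\ldots,x_n]$. In $P_n$ consider
$$\ell_j=\sum_{i=1}^n g_{ji}x_i\quad(j\in\N)\qquad\mbox{and}\qquad
f_u=\prod_{j\in F(u)}\ell_j.$$
We suppress $n$ in the notation; setting $x_n=0$ turns these forms into
the corresponding forms of $P_{n-1}$. For a finite set $C\subset\N$, let
$D(C)$ be the minor of $(g_{ji})$ with rows $C$ and columns
$1,\ldots,|C|$. For a monomial $z\in S_{[i]}$ put
$$C(z,i)=[i+\deg z]\setminus F(z),$$
a set of size $i$.

Since we will specialize the $g_{ji}$, we need to know which minors occur
as denominators. In the next lemma the $g_{ji}$ are therefore arbitrary
elements of a commutative ring $O$.

\begin{lemma}\label{span}
Let $J\subseteq S_{[n]}$ be a strongly stable ideal generated by monomials
in $x_1,\ldots,x_r$, where $r\leq n$. Assume that $D(C(z,i))$ is a unit of
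$O$ for all $1\leq i\leq r$ and all monomials $z\in S_{[i]}\setminus J$.
Then every form $f\in O[x_1,\ldots,x_n]$ is congruent modulo
$\langle f_w:w\in J\rangle=\langle f_w:w\in G(J)\rangle$ to an $O$-linear
combination of monomials of degree $\deg f$ that are not in $J$.
\end{lemma}

\begin{proof}
The two ideals agree by (F2). We use induction on $n+\deg f$. There is
nothing to prove if $J=0$ or $1\in J$. Otherwise $r\geq1$ and
$g_{11}=D(C(1,1))$ is a unit. The substitution
$x_1\mapsto x_1-\sum_{i>1}(g_{1i}/g_{11})x_i$ and its inverse preserve the
span of the monomials outside $J$. On the matrix $(g_{ji})$ it adds
multiples of the first column to later columns, so it changes no $D(C)$.
We may thus assume that $\ell_1=g_{11}x_1$.

The hypothesis passes to $J'=J\cap\field[x_2,\ldots,x_n]$ with the forms
$\ell_2,\ell_3,\ldots$ taken modulo $x_1$, once all indices are lowered by
one. Indeed, if $x_1\nmid z$, then $1\in C(z,i)$, and $D(C(z,i))$ is
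$g_{11}$ times the corresponding minor of the new forms. By induction, $f$
is congruent modulo $\langle f_w:w\in J'\rangle$ to a combination of
monomials outside $J$ plus $x_1f'$, where $f'$ is zero or a form of degree
$\deg f-1$.

The hypothesis also passes to $J:x_1$ with the forms
$\ell_2,\ell_3,\ldots$ in all $n$ variables, because
$C(x_1z,i)=\{c+1:c\in C(z,i)\}$. Apply the induction hypothesis to $f'$ and
multiply by $x_1$. Since
$x_1\prod_{j\in F(w)}\ell_{j+1}=g_{11}^{-1}f_{x_1w}$, the lemma follows.
\end{proof}

We return to the field $K$. For a strongly stable $J\subseteq S_{[n]}$ let
$\ga(J)=\langle f_w:w\in G(J)\rangle\subseteq P_n$. For
$B\subseteq M_{n,d}$ let $V(B)$ be the span of the $f_w$, $w\in B$, and let
$\Init V(B)$ be the set of $\succ$-initial monomials of its nonzero
elements. The first half of the next proof parallels the argument for
distractions in \cite[Prop.~2.9]{BCR}.

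\begin{lemma}\label{basis}
The forms $f_w$, $w\in J\cap M_{n,d}$, are a basis of $\ga(J)_d$, and the
monomials of $M_{n,d}\setminus J$ span a complement of $\ga(J)_d$ in
$(P_n)_d$.
\end{lemma}

\begin{proof}
Let $w\in J\cap M_{n,d}$. The $n$ forms $\ell_c$, $c\in C(w,n)$, span
$(P_n)_1$, and by (F3) each $f_w\ell_c$ equals $f_z$ for some
$z\in J\cap M_{n,d+1}$. So the $f_w$, $w\in J$, span $\ga(J)$. Now apply
Lemma \ref{span} with $O=K$ and count dimensions.
\end{proof}

Consequently, if $B\subseteq M_{n,d}$ is Borel and $u\in B$, there is a
unique element of $V(B)$ of the form
$$h_u^B=u+(\mbox{a combination of monomials outside } B).$$

For an ideal $I\subset S$ that is finitely generated in each degree,
$\Gin_\succ(I)$ is the limit of the ideals $\Gin_\succ(I\cap S_{[n]})S$. It
is again finitely generated in each degree, and it is strongly stable in
characteristic zero \cite[Lemma 3.3, Def.~5.1]{BNT}. The generic change of
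coordinates $x_j\mapsto\ell_j$ takes $\Phi(w)$ to $f_w$ whenever
$\Phi(w)\in S_{[n]}$. Hence Lemma \ref{basis} gives, for $J$ as in Theorem
\ref{fixed}, every $d$, and all sufficiently large $n$,
\begin{equation}\label{gin}
\Gin_\succ(\Phi(J))\cap M_{n,d}=\Init V(J\cap M_{n,d}).
\end{equation}
In particular, $J$, $\Phi(J)$, and $\Gin_\succ(\Phi(J))$ contain equally
many elements of $M_{n,d}$ for large $n$, and so have the same
$B$-sequence.

\begin{lemma}\label{closed}
If $B\subseteq M_{n,d}$ is closed, then $\Init V(B)=B$.
\end{lemma}

\begin{proof}
Fix $u\in B$. For $1\leq k\leq d$ let
$\Sigma_k=\{z\in M_{n,k}:z\succeq u^{(k)}\}$. This set is Borel, and
$h_z^{\Sigma_k}$ has initial monomial $z$ for each $z\in\Sigma_k$. So the
initial ideal of $\ga(\langle\Sigma_k\rangle)$ contains
$\langle\Sigma_k\rangle$, and by Lemma \ref{basis} the two are equal. By
(F2), in degree $d$ this says that $\Init V(B_k)=B_k$, where
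$B_k=\{z\in M_{n,d}:z^{(k)}\succeq u^{(k)}\}$.

The set $T=\bigcap_kB_k=\{z\in M_{n,d}:u\pre z\}$ therefore satisfies
$\Init V(T)\subseteq T$, and equality holds by counting. Since
$T\subseteq B$, we get $u\in\Init V(B)$. Thus $B\subseteq\Init V(B)$, and
these sets have the same size.
\end{proof}

We also need to know how $h_u^B$ depends on the last variable. For a Borel
set $B\subseteq M_{m,d}$, let $J_B\subseteq S_{[m]}$ be generated by the
monomials obtained from those of $B$ by setting $x_m=1$. This ideal is
strongly stable. Moreover $J_B\cap M_{m,d}=B$, since replacing factors
$x_m$ by other variables does not lead out of $B$.

\begin{lemma}\label{last}
Let $m\geq2$, let $B\subseteq M_{m,d}$ be Borel, and let $u\in B$.
\begin{enumerate}
\item If $x_m\nmid u$, then $h_u^B|_{x_m=0}=h_u^{B\cap M_{m-1,d}}$.
\item If $x_m\mid u$, then $h_u^B=x_mh_{u/x_m}^{B:x_m}$, where
$B:x_m=\{z\in M_{m,d-1}:zx_m\in B\}$.
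\end{enumerate}
\end{lemma}

\begin{proof}
We have $V(B)=\ga(J_B)_d$. As $x_m$ divides no minimal generator of $J_B$,
setting $x_m=0$ maps $\ga(J_B)$ onto $\ga(J_B\cap S_{[m-1]})$, and
$J_B\cap M_{m,d-1}=B:x_m$. Hence $V(B)$ restricts to
$V(B\cap M_{m-1,d})$, and $x_mV(B:x_m)\subseteq V(B)$. Both formulas now
follow from uniqueness.
\end{proof}

\section{Two specializations}\label{spec_section}

The goal of this section is Proposition \ref{key}, which shows that a
relation $u\pre v$ is always detected by the forms $f_w$.

Let $A$ be the matrix whose $(w,z)$ entry is the coefficient of $z$ in
$f_w$, with rows and columns indexed by $M_{n,d}$ in $\succ$-decreasing
order. Initial segments are Borel, so by Lemma \ref{basis} the leading
principal minors of $A$ are nonzero. Thus $A=LU$ in a unique way, with $L$
invertible lower triangular and $U$ upper unitriangular. The rows of $U$
form a basis of $(P_n)_d$. Let $\eta_v$ be the coordinate function that
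corresponds to row $v$. Then
\begin{enumerate}
\item[(E1)] $\eta_v(f_w)=L_{w,v}$, and this is zero for $w\succ v$ and
nonzero for $w=v$;
\item[(E2)] if all monomials of $f$ are $\preceq v$, then $\eta_v(f)$ is
the coefficient of $v$ in $f$.
\end{enumerate}

\begin{proposition}\label{key}
If $u,v\in M_{n,d}$ and $u\pre v$, then $L_{w,v}\neq0$ for some
$w\geq_\Bor u$.
\end{proposition}

The proof rests on two lemmas. In the first we make all the $\ell_j$ with
$j\notin F(v)$ vanish at one point. Evaluation at that point isolates
$f_v$, as in Chung--Yao interpolation \cite{CY}. We then move the point
into smaller and smaller coordinate subspaces.

\begin{lemma}\label{point}
Let $B\subseteq M_{n,d}$ be Borel, and let $u,v\in M_{n,d}$ satisfy
$v^{(k)}u/u^{(k)}\in B$ for all $0\leq k\leq d$. Write
$h_u^B=\sum_{z\in B}c_zf_z$. Then $c_v\neq0$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. Let $p_2,\ldots,p_n$ be new
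indeterminates. For $1\leq m\leq n$ define a homomorphism
$\pi_m:R\to R[p_2,\ldots,p_n]$ by
$$\pi_m(g_{j1})=-\sum_{i=2}^m g_{ji}p_i\quad\mbox{ for } j\notin F(v),$$
all other $g_{ji}$ being fixed. Let $R_m\subseteq K$ be the localization of
$R$ at the prime ideal $\ker\pi_m$. Then $\pi_m$ extends to $R_m$, with
rational functions as values. Since $\pi_{m-1}$ is $\pi_m$ followed by
$p_m\mapsto0$, we have $R_{m-1}\subseteq R_m$, and for $a\in R_{m-1}$ the
function $\pi_m(a)$ specializes to $\pi_{m-1}(a)$ at $p_m=0$. Furthermore,
\begin{equation}\label{unit}
D(C)\mbox{ is a unit of }R_m\quad\mbox{ if } |C|<m
\mbox{ or } C\cap F(v)\neq\emptyset.
\end{equation}
Indeed, in the first case the images of the entries of the minor are
algebraically independent, because of the terms $g_{jm}p_m$. In the second
case even $\pi_1(D(C))\neq0$: the map $\pi_1$ only replaces some, but not
all, entries of the first column by zero.

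\smallskip\noindent{\bf Step 1:} {\em Let $2\leq m\leq n$ and $e\leq d$.
If a Borel set $T\subseteq M_{m,e}$ contains $v^{(e)}\wedge m$, then every
$h_w^T$ has coefficients in $R_{m-1}$.}

Setting $x_m=1$ in $v^{(e)}\wedge m$ gives a prefix $y$ of $v$ that lies in
$J_T$. Let $z\in S_{[m-1]}\setminus J_T$ be a monomial. If $C(z,m-1)$ were
disjoint from $F(y)$, then $F(y)\subseteq F(zx_m^s)$ for large $s$. By (F3)
we would get $zx_m^s\in J_T$, and so $z\in J_T$, which is false. Hence
$C(z,m-1)$ meets $F(y)\subseteq F(v)$. By (\ref{unit}), Lemma \ref{span}
applies to $J_T$ with $r=m-1$ and $O=R_{m-1}$. It expresses $w$ modulo
$\ga(J_T)$ as an $R_{m-1}$-linear combination of monomials outside $T$. By
Lemma \ref{basis} this combination is $w-h_w^T$.

\smallskip\noindent{\bf Step 2:} {\em Let $1\leq m\leq n$ and $e\leq d$.
Let $T\subseteq M_{m,e}$ be Borel, and let $w\in M_{m,e}$ satisfy}
\begin{equation}\label{hybrid}
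(v^{(k)}\wedge m)\,w/w^{(k)}\in T\quad\mbox{ for all } 0\leq k\leq e.
\end{equation}
{\em Then $\pi_m(h_w^T)(1,p_2,\ldots,p_m)\neq0$.}

We use induction on $m+e$. For $m=1$ we have $h_w^T=x_1^e$. For $m\geq2$
the expression is defined by Step 1. If $x_m\mid w$, then $w/x_m$ and
$T:x_m$ satisfy (\ref{hybrid}) with $e-1$ in place of $e$, and by Lemma
\ref{last}(2) our expression is $p_m$ times a nonzero one. If $x_m\nmid w$,
then, $T$ being Borel, $w$ and $T\cap M_{m-1,e}$ satisfy (\ref{hybrid})
with $m-1$ in place of $m$. By Step 1 we may set $p_m=0$ in our expression,
and by Lemma \ref{last}(1) the result is
$$\pi_{m-1}(h_w^{T\cap M_{m-1,e}})(1,p_2,\ldots,p_{m-1})\neq0.$$

\smallskip\noindent{\bf Step 3:} {\em $c_v\neq0$.}

Every $n$-subset of $[n+d-1]$ meets $F(v)$. So Lemma \ref{span} applies to
$\langle x_1,\ldots,x_n\rangle^d$ with $r=n$ and $O=R_n$, and shows that
the $f_z$, $z\in M_{n,d}$, span all forms of degree $d$ over $R_n$. They
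are linearly independent over $K$, and $h_u^B$ has coefficients in $R_n$ by
Step 1. Therefore all $c_z$ lie in $R_n$. Let $p=(1,p_2,\ldots,p_n)$. For
$j\notin F(v)$ the form $\pi_n(\ell_j)$ vanishes at $p$, and hence so does
$\pi_n(f_z)$ for every $z\neq v$. By Step 2,
\[0\neq\pi_n(h_u^B)(p)=\pi_n(c_v)\cdot\pi_n(f_v)(p).\qedhere\]
\end{proof}

The second specialization breaks $A$ into Kronecker products. The matrices
$A$, $L$, and $U$ can be formed for any interval of variables
$x_a,\ldots,x_b$, by renumbering the variables and restricting $\succ$.

\begin{lemma}\label{product}
Let $1\leq k<d$ and $1\leq a\leq n$. Let $L'$ be the lower triangular
factor for degree $k$ and the variables $x_1,\ldots,x_a$, and let $L''$ be
the one for degree $d-k$ and the variables $x_a,\ldots,x_n$. If
$L'_{w',v'}\neq0$ and $L''_{w'',v''}\neq0$, then
$L_{w'w'',\,v'v''}\neq0$.
\end{lemma}

\begin{proof}
Put $q=a+k-1$, and for $z\in M_{n,d}$ let $r(z)=|F(z)\cap[q]|$. If a value
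$r$ is attained, then $a_r:=q-r+1$ lies in $[n]$. The monomials with
$r(z)=r$ are exactly the products $z'z''$ in which $z'$ has degree $r$ in
$x_1,\ldots,x_{a_r}$ and $z''$ has degree $d-r$ in $x_{a_r},\ldots,x_n$;
here $z'=z^{(r)}$. Note that $a_k=a$.

Let $t$ be an indeterminate, and replace $g_{ji}$ by $t^{2i}g_{ji}$ for all
$j\leq q$. Write $s(y)$ for the sum of the indices of a monomial $y$. Among
the divisors of $z$ of degree $r$, only $z^{(r)}$ minimizes $s$. So if
$r=r(w)$, the entry $A_{w,z}$ becomes
$$t^{2s(z^{(r)})}\,(\alpha_{w,z}\beta_{w,z}+\mbox{a multiple of } t),$$
where $\alpha_{w,z}$ is the coefficient of $z^{(r)}$ in
$\prod_{j\in F(w),\,j\leq q}\ell_j$, and $\beta_{w,z}$ is the coefficient
of $z/z^{(r)}$ in $\prod_{j\in F(w),\,j>q}\ell_j$. Put
$\gamma(r)=\sum_{l=1}^r(2q+3-2l)$ and
$$\varphi_z(r)=2s(z^{(r)})-\gamma(r)
=\sum_{l=1}^r\bigl(2(z_l+l-1)-2q-1\bigr).$$
The summands are negative for $l\leq r(z)$ and positive for $l>r(z)$. Hence
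$\varphi_z$ attains its minimum only at $r(z)$.

Multiply row $w$ by $t^{-\gamma(r(w))}$ and column $z$ by
$t^{-\varphi_z(r(z))}$, and call the result $A(t)$. Its entries are
polynomials in $t$. The $(w,z)$ entry of $A(0)$ is
$\alpha_{w,z}\beta_{w,z}$ if $r(w)=r(z)$, and zero otherwise. In other
words,
$$A(0)=\bigoplus_r A'_r\otimes A''_r
=\Bigl(\bigoplus_r L'_r\otimes L''_r\Bigr)
 \Bigl(\bigoplus_r U'_r\otimes U''_r\Bigr).$$
Here $A'_r=L'_rU'_r$ is the matrix for degree $r$ and
$x_1,\ldots,x_{a_r}$, while $A''_r=L''_rU''_r$ is the matrix for degree
$d-r$ and $x_{a_r},\ldots,x_n$, built from the generic forms
$\ell_{q+1},\ell_{q+2},\ldots$.

Since $\succ$ is multiplicative, the two factors on the right are lower
triangular and upper unitriangular in the order $\succ$ on $M_{n,d}$, and
the first is invertible. So the leading principal minors of $A(0)$ are
nonzero. The lower triangular factor of $A(t)$ has only leading principal
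minors as denominators, and therefore specializes at $t=0$ to
$\bigoplus_r L'_r\otimes L''_r$. In particular its $(w'w'',v'v'')$ entry is
nonzero. Neither the substitution nor the rescaling affects which entries
of $L$ vanish, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use induction on $d$, for all $n$ and all term orders. If
$v\geq_\Bor u$, take $w=v$; this covers $d=1$. Otherwise let $k_0$ be the
least index with $v_{k_0}>u_{k_0}$. Extend $\succ$ multiplicatively to
quotients of monomials, and put $\rho_k=v^{(k)}/u^{(k)}$. We distinguish
two cases according to where the minimum of $\rho_{k_0},\ldots,\rho_d$ is
attained.

\smallskip\noindent{\bf Case 1:} {\em The minimum is $\rho_d$.} Consider
the Borel set
$$B=\{z\in M_{n,d}:z\succeq v\mbox{ or } z\geq_\Bor u\}.$$
For $k<k_0$ we have $\rho_ku\geq_\Bor u$, and for $k\geq k_0$ we have
$\rho_ku\succeq\rho_du=v$. By Lemma \ref{point},
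$h_u^B=\sum_{z\in B}c_zf_z$ with $c_v\neq0$. All monomials of $h_u^B$ are
smaller than $v$, so (E2) and (E1) give
$$0=\eta_v(h_u^B)=c_vL_{v,v}+\sum_{w\geq_\Bor u}c_wL_{w,v}.$$
The first term is nonzero, and hence so is some $L_{w,v}$ in the sum.

\smallskip\noindent{\bf Case 2:} {\em The minimum is $\rho_k$ with
$k_0\leq k<d$.} From $\rho_{k+1}\succeq\rho_k$ we get
$v_{k+1}\leq u_{k+1}$. Also $v_k\geq u_k$, because either $k=k_0$ or
$\rho_{k-1}\succeq\rho_k$. Put $a=v_k$. Then $u'=u^{(k)}$ and $v'=v^{(k)}$
are monomials in $x_1,\ldots,x_a$, while $u''=u/u'$ and $v''=v/v'$ are
monomials in $x_a,\ldots,x_n$. Clearly $u'\pre v'$. We also have
$u''\pre v''$, as $\rho_l/\rho_k\succeq1$ for $l>k$. By induction there are
$w'\geq_\Bor u'$ and $w''\geq_\Bor u''$, in the respective variables, with
$L'_{w',v'}\neq0$ and $L''_{w'',v''}\neq0$. By Lemma \ref{product} we can
take $w=w'w''$.
\end{proof}

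\section{Fixed complexes and the limit ideal}\label{limit_section}

We can now prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{fixed}]
Write $H=\Gin_\succ(I)$. For any $d$ and large $n$, put $B=J\cap M_{n,d}$
and $\overline{B}=\overline{J}\cap M_{n,d}$. By Eq.~(\ref{gin}) and Lemma
\ref{closed},
$$H\cap M_{n,d}=\Init V(B)\subseteq\Init V(\overline{B})=\overline{B}.$$
So $H\subseteq\overline{J}$, and $H$ agrees with $J$ in every degree in
which $\overline{J}$ does.

Suppose that $J$ is not closed. Let $v$ be the largest monomial of
$\overline{J}\setminus J$ (Lemma \ref{closure}), and take $d=\deg v$. Then
$H$ and $J$ agree in degrees less than $d$. Choose $u\in J$ with $u\pre v$,
and take $n$ so large that $u,v\in M_{n,d}$. The set
$$Q=\{z\in B:z\succ v\}=\{z\in\overline{B}:z\succ v\}$$
is closed by (F1). Hence $Q=\Init V(Q)\subseteq\Init V(B)$, so $H$ and $J$
contain the same monomials larger than $v$.

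By Proposition \ref{key} there is $w\in B$ with $\eta_v(f_w)\neq0$.
Subtracting from $f_w$ a combination of the $h_z^Q$, $z\in Q$, we obtain
$f\in V(B)$ that involves no monomial of $Q$. By (E1), $\eta_v$ vanishes on
$V(Q)$, so $\eta_v(f)\neq0$. The initial monomial of $f$ lies in
$\overline{B}\setminus Q$, and is therefore $\preceq v$. By (E2) it equals
$v$. Thus $v\in H$. It is a minimal generator, since $v\notin J$ and $H$
agrees with $J$ in lower degrees. This proves (2).

If $J$ is closed, then $H=J$ and $\Delta_\succ(I)=I$. Conversely, suppose
that $\Phi(H)=I$. Then $\Phi(G(J))=G(I)\subseteq\Phi(G(H))$, so
$J\subseteq H$. Counting monomials in Eq.~(\ref{gin}) gives $J=H$, and by
(2) the ideal $J$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We have $J_{i+1}=\Gin_\succ(\Phi(J_i))$. If $J_i$ is closed, the sequence
is constant from $i$ on. If not, let $v_i$ be the largest monomial of
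$\overline{J_i}\setminus J_i$. By Theorem \ref{fixed}(2),
$J_{i+1}\subseteq\overline{J_{i+1}}\subseteq\overline{J_i}$, and these
three ideals contain the same monomials $\succeq v_i$. Hence
$v_{i+1}\prec v_i$ if $v_{i+1}$ exists. By induction, for every $l>i$,
\begin{equation}\label{settled}
v_i\in G(J_l),\quad\mbox{and $J_l$ and $J_i$ contain the same monomials}
\succ v_i.
\end{equation}
As $v_i\notin J_i$, this proves (1).

Only finitely many $v_i$ have a given degree $d$. To see this, let $v_i$ be
the first of them. The ideals $J_l$, $l\geq i$, agree in degrees less than
$d$. By the count following Eq.~(\ref{gin}), they all have the same finite
number of minimal generators of degree $d$. By (\ref{settled}) this number
bounds the number of $v_l$ of degree $d$.

So for each $d$ and all large $i$, either $J_i$ is closed or $\deg v_i>d$.
In both cases $J_i$ agrees in degrees at most $d$ with its closure and with
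all later $J_l$. Hence $J_\infty$ exists and is closed. The $B$-sequence is
preserved at each step, and its first $d$ terms depend only on degrees at
most $d$. This proves (2).

Finally, (\ref{settled}) holds for $l=\infty$ as well. Thus $v_i$ is the
first minimal generator of $J_\infty$ missing from $J_i$, and $J_{i+1}$
contains it and all larger ones. This is (3).
\end{proof}

\begin{example}\label{slow}
Take the lex order and
$J=\langle x_1,x_2\rangle\langle x_1,\ldots,x_n\rangle$ with $n\geq2$.
There are $2n-1$ quadrics in $J$, so $m_j=x_1x_j$ for $j\leq 2n-1$. On
quadrics $\Phi$ raises the largest index by one, and passing to the Gin
introduces no new variables. So the quadrics of $J_i$ lie in $S_{[n+i]}$.
Thus $m_{n+i}$ first appears in $J_i$ for $1\leq i\leq n-1$, and each of
these steps settles exactly one of the generators $m_1,\ldots,m_{2n-1}$.
\end{example}

\section{Remarks on particular term orders}\label{remarks_section}

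We conclude by applying the criterion to particular orders and ideals.

Suppose that $\succ$ is not revlex, and let $d$ be the least degree in
which the two orders differ. Let $u$ and $v$ be any monomials of degree $d$
with $u>_\revlex v$ and $v\succ u$, and put $a=u_d$. Then $v_d\geq a$.
Equality is impossible, since we could cancel $x_a$ and lower $d$. Hence
\begin{equation}\label{witness}
x_1^{d-1}x_{a+1}\succeq v\succ u\succeq x_a^d
\end{equation}
(compare \cite[Lemma 4.2]{Loh}). The proper prefixes of $x_1^{d-1}x_{a+1}$
are powers of $x_1$, so
$$u\pre x_1^{d-1}x_{a+1}\qquad\mbox{and}\qquad
x_a^d\pre x_1^{d-1}x_{a+1}.$$

\begin{proof}[Proof of Theorem \ref{extreme}]
Revlex and lex have the stated properties by Theorem \ref{fixed}, Example
\ref{orders}, and \cite[Thm.~1.2(2)]{BNT}.

If $\succ$ is not revlex, the preceding paragraph shows that
$\langle x_1,\ldots,x_a\rangle^d$ is not closed. Its image under $\Phi$ is
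the ideal of the $(d-2)$-skeleton of the simplex on $[a+d-1]$. This proves
(1).

If $\succ$ is not lex, there are coprime monomials $y$ and $z$ of the same
degree $e\geq2$ with $y>_\lex z$ and $z\succ y$. Put $a=y_1$, and choose
$n\geq a+2$ with $y\in S_{[n]}$. Then
$x_{a+1}^e\succeq z\succ y\succeq x_ax_n^{e-1}$. Consider the strongly
stable ideal
$$J=\langle x_1,\ldots,x_{a-1}\rangle+x_a\langle x_a,\ldots,x_{n-1}\rangle
+\langle x_{a+1}^e\rangle.$$
It is not a lexsegment in degree $e$, as $x_ax_n^{e-1}\notin J$. We check
that it is closed. The first two summands together form a lexsegment ideal,
which is closed by (F1). Suppose that $x_{a+1}^e\pre v$ and $v\notin J$. By
(F1), $v>_\lex x_{a+1}^e$, so $v_1=a$ and $v_2\geq n$. Then
$v\preceq x_ax_n^{e-1}\prec x_{a+1}^e$, a contradiction. Thus $\Phi(J)$ is
fixed and is not a USLI.

In characteristic zero write $\Delta_\lex^i(\Phi(J))=\Phi(J')$, with $i$ so
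large that $J'$ is a lexsegment in each degree at most $e$. This ideal is
finitely generated and has the same $B$-sequence as $\Phi(J)$. By (F1),
Eq.~(\ref{gin}), and Lemma \ref{closed}, iterating $\Delta_\succ$ does not
change $J'$ in degrees at most $e$. So its limit differs from $J$, which is
its own limit.
\end{proof}

Next is Conjecture 6.3 of \cite{BNT}. We read the segment condition there
in the degree of the generators. (Imposed in all degrees, it would fail for
the order of Example \ref{orders}(3) already at the ideal
$\langle x_1x_2\rangle$, which is fixed by every order.)

\begin{corollary}\label{conj}
Let $\succ$ be a term order other than revlex that is preserved by $\Phi$,
and let $d$ be the least degree in which it differs from revlex. Let
$\mu_1>_\revlex\mu_2>_\revlex\cdots$ be the squarefree monomials of degree
$d$. Let $s$ be least such that $\{\mu_1,\ldots,\mu_s\}$ is not an initial
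$\succ$-segment of these monomials. Then
$\langle\mu_1,\ldots,\mu_s\rangle$ is not fixed by $\Delta_\succ$.
\end{corollary}

\begin{proof}
The map $\Phi$ preserves both orders. So
$B=\Phi^{-1}\{\mu_1,\ldots,\mu_s\}$ is an initial revlex segment with last
element $u=\Phi^{-1}(\mu_s)$. The set $B\setminus\{u\}$ is an initial
$\succ$-segment and $B$ is not, so there is $v\notin B$ of degree $d$ with
$v\succ u$. By (\ref{witness}), $u\pre x_1^{d-1}x_{u_d+1}$. The latter
monomial comes after $u$ in revlex, so it is not in $B$. Hence
$\langle B\rangle$ is not closed.
\end{proof}

From now on the characteristic is zero. Under lex shifting, a finite
shifted complex that is not fixed never becomes fixed
\cite[Thm.~1.2(1)]{BNT}. This does not extend to all orders. For the order
of Example \ref{orders}(3) and $J=\langle x_1,x_2\rangle^2$, Theorem
\ref{fixed}(2) and the Hilbert function give
$J_1=\langle x_1^2,x_1x_2,x_1x_3,x_2^3\rangle$, which is closed. There are
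even orders besides revlex under which every finite complex becomes fixed
after finitely many steps.

\begin{proposition}\label{stops}
Suppose that $x_c^k\succ x_1^{k-1}x_{c+1}$ for all $k\geq1$. If $J$ is
strongly stable and $G(J)\subset S_{[c]}$, then the sequence
$\Delta_\succ^i(\Phi(J))$ is eventually constant.
\end{proposition}

\begin{proof}
Take $n$ large, and let $H=\Gin_\succ(\Phi(J))\cap S_{[n]}$. Its monomials
are the initial monomials of $\ga(J\cap S_{[n]})$. By hypothesis, in each
degree the monomials of $S_{[c]}$ are larger than all others. So the
monomials of $H\cap S_{[c]}$ are the initial monomials of the ideal
obtained by setting $x_{c+1}=\cdots=x_n=0$, namely $\ga(J\cap S_{[c]})$. By
Lemma \ref{basis}, $H\cap S_{[c]}$ has the Hilbert function of
$J\cap S_{[c]}$. Its extension to $S_{[n]}$ then has the Hilbert function
of $H$, and so equals $H$. By induction all $J_i$, and hence $J_\infty$,
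are generated in $S_{[c]}$. Thus $J_\infty$ is finitely generated, and
Theorem \ref{limit}(3) completes the proof.
\end{proof}

The hypothesis holds for all $c\geq3$ if one first compares the exponents
of $x_4,x_5,\ldots$ as in revlex and then breaks ties by lex.

We leave two problems open. The first is to characterize the orders under
which every finite complex eventually becomes fixed. The second is to
describe $J_\infty$ explicitly for a general order; by Theorem
\ref{extreme}(2), the $B$-sequence does not suffice.

\begin{thebibliography}{9}

\bibitem{AHH} A.~Aramova, J.~Herzog, and T.~Hibi, Shifting operations and
graded Betti numbers, {\em J. Algebraic Combin.} 12 (2000), 207--222.

\bibitem{BNT} E.~Babson, I.~Novik, and R.~Thomas, Reverse lexicographic and
lexicographic shifting, {\em J. Algebraic Combin.} 23 (2006), 107--123;
arXiv:math/0507565.

\bibitem{BCR} A.~M.~Bigatti, A.~Conca, and L.~Robbiano, Generic initial
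ideals and distractions, {\em Comm. Algebra} 33 (2005), 1709--1732;
arXiv:math/0308004.

\bibitem{CY} K.~C.~Chung and T.~H.~Yao, On lattices admitting unique
Lagrange interpolations, {\em SIAM J. Numer. Anal.} 14 (1977), 735--743.

\bibitem{CS} A.~Conca and J.~Sidman, Generic initial ideals of points and
curves, {\em J. Symbolic Comput.} 40 (2005), 1023--1038.

\bibitem{K91} G.~Kalai, The diameter of graphs of convex polytopes and
$f$-vector theory, in {\em Applied Geometry and Discrete Mathematics},
DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991,
387--411.

\bibitem{K00} G.~Kalai, Algebraic shifting, in {\em Computational
Commutative Algebra and Combinatorics}, Adv. Stud. Pure Math. 33, Math.
Soc. Japan, 2002, 121--163.

\bibitem{Loh} H.~Loh, The converse of a theorem by Bayer and Stillman,
arXiv:1410.5969.

\bibitem{Mu} S.~Murai, Generic initial ideals and squeezed spheres,
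{\em Adv. Math.} 214 (2007), 701--729; arXiv:math/0601442.

\end{thebibliography}

\end{document}
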